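\documentclass[preprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{hyperref}

\newcommand{\as}{\alpha_\text{s}}
\newcommand{\zc}{z_\text{cut}}
\newcommand{\rd}{\text{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\text{Li}}
\newcommand{\Cl}{\text{Cl}}
\newcommand{\Tcl}{\Theta_\text{cl}}

\begin{document}

\title{Groomed jet mass with exact two-loop constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We calculate the two-loop constant of the collinear-soft function for
the mMDT groomed jet mass, for quark and gluon jets and in every color channel.
This ingredient of N$^3$LL resummation was previously available only from a fit.
The exact result consists of one-dimensional integrals of classical
polylogarithms and equals $-42.62\,C_R^2+35.62\,C_RC_A+14.02\,C_RT_Rn_f$, which
for quark jets is less than half of the fitted value. We also obtain the
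leading-$n_f$ part of the soft anomalous dimension to all orders and evaluate it
at three loops.
\end{abstract}

\maketitle

Event shapes in electron-positron annihilation are among the most accurately
predicted observables of QCD. For thrust, resummation at
next-to-next-to-next-to-leading logarithmic (N$^3$LL) accuracy has long been used
to measure the strong coupling \cite{Becher:2008cf,Abbate:2010xh}, and
hadronization is now a main limitation. Jet grooming reduces that limitation by
discarding soft radiation. With the modified mass-drop tagger (mMDT)
\cite{Dasgupta:2013ihk} or soft drop \cite{Larkoski:2014wba}, the jet mass also
obeys a factorization theorem whose mass-dependent factors are the same at lepton
and hadron colliders \cite{Frye:2016aiz}.

The two-loop anomalous dimensions of this theorem were found in
Ref.~\cite{Frye:2016aiz} and confirmed by independent methods
\cite{Anderle:2020mxj,Dasgupta:2022fim}. The two-loop global soft function was
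integrated numerically with \textsc{SoftServe} \cite{Bell:2018oqa,Bell:2020yzz}.
Kardos, Larkoski and Tr\'ocs\'anyi then reached N$^3$LL accuracy
\cite{Kardos:2020gty} by fitting the two remaining ingredients to fixed-order
programs \cite{Kardos:2020ppl}. These are the two-loop constant of the
collinear-soft function and the three-loop soft anomalous dimension. They noted
that the fit of the $C_F^2$ constant did not converge well and called for a direct
calculation. To our knowledge none has appeared. The constants for quark and gluon
jets are also among the inputs needed to go beyond N$^2$LL at the LHC
\cite{Hannesdottir:2022rsl}.

In this Letter we calculate the two-loop constant exactly. The result differs
substantially from the fit and has the opposite sign in the $C_F^2$ channel. We
also derive the highest power of $n_f$ in the anomalous dimension at every loop
order. We do not calculate its other three-loop color coefficients, but we show
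that their fit must be repeated. Our starting point is to subtract a measurement
that is inclusive over gluon splitting, a device familiar from the Milan factor
\cite{Dokshitzer:1997iz} and from jet vetoes \cite{Gangal:2016kuo,Abreu:2026}.

The mMDT acts on a jet or hemisphere of energy $E$ in three steps:
\begin{enumerate}
\itemsep=-2pt
\item Build a tree by repeatedly merging the two branches closest in angle.
\item Undo the last merging. If the softer branch carries less than a fraction
$\zc$ of the energy of the pair, discard it and repeat this step on the harder
branch. Otherwise stop.
\item Measure $\tau=m^2/E^2$, where $m$ is the mass of all surviving particles.
\end{enumerate}
Let $\nu_\text{L,R}$ be Laplace conjugate to $\tau_\text{L,R}$ of the two
hemispheres, at center-of-mass energy $Q=2E$. For $\tau\ll\zc\ll1$ one has
\cite{Frye:2016aiz}
\begin{equation}\label{eq:fact}
\frac{\sigma(\nu_\text{L},\nu_\text{R})}{\sigma_0}=H(Q^2)\,S(\zc)
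\prod_{i=\text{L,R}}\tilde J(\nu_i)\,\tilde S_c(\nu_i,\zc)\,,
\end{equation}
with hard, global soft, jet and collinear-soft functions. The last of these
describes radiation from two light-like Wilson lines with Casimir $C_R$, equal to
$C_F$ for quark jets and $C_A$ for gluon jets. An emission with energy $z_iE$ at a
small angle $\theta_i$ from the jet core contributes $\tau_i=z_i\theta_i^2$ if it
survives. A branch stops the groomer if its total $z$ exceeds $\zc$. Both $z_i$ and
$\theta_i$ range over $(0,\infty)$.

We work in $d=4-2\ep$ dimensions and the $\overline{\text{MS}}$ scheme, and define
\begin{equation}
a=\frac{\as(\mu)}{4\pi}\,,\qquad
L=\ln\frac{\mu^2\,\nu e^{\gamma_E}}{\zc E^2}\,,\qquad
\tilde S_c\big|_{L=0}=1+a^2c_{S_c}^{(2)}+{\cal O}(a^3)\,.
\end{equation}
The non-cusp part of $\rd\ln F/\rd\ln\mu$ is written
$\gamma_F=\sum_n a^{n+1}\gamma_F^{(n)}$ for each function $F$ in
Eq.~\eqref{eq:fact}, so that $\gamma_H+\gamma_S+2\gamma_J+2\gamma_{S_c}=0$. These
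are the conventions of Refs.~\cite{Kardos:2020gty,Kardos:2020ppl}. Our results,
given exactly in Eqs.~\eqref{eq:exact} and \eqref{eq:threeloop}, evaluate to
\begin{align}
c_{S_c}^{(2)}&=-42.62\,C_R^2+35.62\,C_RC_A+14.02\,C_RT_Rn_f\,,\label{eq:main}\\
\gamma_S^{(2)}&=37.61\,C_F(T_Rn_f)^2+\text{lower powers of }n_f\,.\label{eq:main3}
\end{align}

We begin with the probability for two emissions, labeled so that
$\theta_1>\theta_2$. Let $\phi\in[0,\pi]$ be their relative azimuth, and set
\begin{equation}
t=\frac{z_2}{z_1}\,,\qquad
y=\frac1x=e^{-v}=\frac{\theta_2^2}{\theta_1^2}\,,\qquad
D=\frac{\theta_{12}^2}{\theta_1^2}=1+y-2\sqrt y\cos\phi\,.
\end{equation}
We abbreviate
\begin{equation}
u=\frac{t}{t+1}-\frac{t}{t+x}\,,\qquad p=\frac{1-y}{D}\,,\qquad
\kappa=\frac{1+y}{1-y}\,,\qquad s=\frac{y}{(1-y)^2}\,.
\end{equation}
The light-cone momenta obey $k_2^-=tk_1^-$ and $k_2^+=tyk_1^+$, and
$2k_1\cdot k_2=tD\,k_1^+k_1^-$. In these variables the double-soft matrix elements
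of Ref.~\cite{Catani:1999ss}, multiplied by phase space, read
\begin{align}\label{eq:prob}
\rd{\cal P}_2={}&\frac{16a^2e^{2\ep\gamma_E}}{\Gamma(1-2\ep)}
\frac{\rd z_1}{z_1}\frac{\rd\theta_1^2}{\theta_1^2}
\left(\frac{\mu^2}{E^2z_1^2\theta_1^2}\right)^{2\ep}
\frac{\rd t}{t}\,\rd v\,\frac{\rd\phi}{\pi}\,
\frac{C_R^2+C_R\,w}{(4t^2y\sin^2\phi)^{\ep}}\,,\\
w={}&C_A\left[\frac{(2-\kappa u)(\kappa p-1)}{4}-s\,u\,p
+\frac{1-\ep}{2}\,s\,u^2p^2\right]
+T_Rn_f\,s\left[u\,p-u^2p^2\right].\nonumber
\end{align}
The energy ratio enters $w$ only through $u$, and the azimuth only through $p$.

The emissions merge with each other before either joins the core if
$\theta_{12}<\theta_2$, that is, if $D<y$. This condition is
\begin{equation}
\Tcl=\Theta(\phi<\phi_0)\,,\qquad
\phi_0=\begin{cases}\arccos(\sqrt x/2)\,,& x<4\,,\\ 0\,,& x\ge4\,.\end{cases}
\end{equation}
A merged pair is kept or discarded as a whole. Otherwise emission 1 is tested
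first, and if it passes, emission 2 is kept whatever its energy. The measurement
is therefore $M=\Tcl M_\text{inc}+(1-\Tcl)M_\text{sep}$, where
\begin{align}
M_\text{inc}&=\exp\left[-\nu(\tau_1+\tau_2)\,\Theta(z_1+z_2>\zc)\right],\nonumber\\
M_\text{sep}&=\Theta(z_1>\zc)\,e^{-\nu(\tau_1+\tau_2)}+\Theta(z_1<\zc)\,M_2\,,
\end{align}
and $M_i=\exp[-\nu\tau_i\Theta(z_i>\zc)]$ is the measurement on one emission. We
decompose $M$ in two ways, using the first for the $C_R^2$ term and the second for
the $C_Rw$ term:
\begin{align}\label{eq:split}
M&=M_1M_2+(M_\text{sep}-M_1M_2)+\Tcl\,(M_\text{inc}-M_\text{sep})\nonumber\\
&=M_\text{inc}-(1-\Tcl)(M_\text{inc}-M_\text{sep})\,.
\end{align}
The product $M_1M_2$ gives half the square of the one-loop term and drops out of
$\ln\tilde S_c$. Hence
\begin{equation}
\ln\tilde S_c=W+\Delta\,.
\end{equation}
Here $W$ contains the one-loop term, the real-virtual term, and $C_Rw$ weighted by
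$M_\text{inc}$. The remainder $\Delta$ contains the differences in parentheses.

The measurement in $W$ depends only on the total light-cone momenta $K^\pm$,
because $\sum\tau_i=2K^+/E$ and $\sum z_i=K^-/(2E)$. By boost invariance and
dimensional analysis, the bare $n$-loop correlated emission density is
proportional to $(K^+K^-)^{-1-\eta}$ with $\eta=n\ep$. The same density, weighted
by $e^{-N_+K^+-N_-K^-}$, gives the logarithm of the threshold soft function
$\tilde S_\text{th}$. Set $N_+=2\nu/E$ and $\Lambda=2E\zc$. After scaleless terms
are dropped, the two integrals are
\begin{equation}
\Gamma(-\eta)\,N_+^\eta\,\frac{\Lambda^{-\eta}}{\eta}
\qquad\text{and}\qquad
\Gamma(-\eta)^2(N_+N_-)^\eta\,.
\end{equation}
For $N_-=e^{-\gamma_E}/\Lambda$ their ratio is $-e^{\gamma_E\eta}/\Gamma(1-\eta)$.
Each bare term is proportional to $e^{\eta L}$, so
\begin{equation}\label{eq:W}
W=-\frac{e^{\gamma_E\partial_L}}{\Gamma(1-\partial_L)}\ln\tilde S_\text{th}
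=-\left(1-\frac{\zeta_2}{2}\partial_L^2-\frac{\zeta_3}{3}\partial_L^3+\dots\right)
\ln\tilde S_\text{th}\,.
\end{equation}
The counterterms are linear in $L$ and are unchanged by the operator in
parentheses. Thus Eq.~\eqref{eq:W} also holds after renormalization, and the two
functions have opposite anomalous dimensions.

Through two loops it does not matter whether the Wilson lines are incoming or
outgoing \cite{Kang:2015moa,Bell:2018oqa}, and we can use the Drell-Yan result
\cite{Belitsky:1998tc,Becher:2007ty},
\begin{align}
\ln\tilde S_\text{th}={}&aC_R\left(2L^2+\frac{\pi^2}{3}\right)
+a^2C_RC_A\left[\frac{22}{9}L^3+\left(\frac{134}{9}-\frac{2\pi^2}{3}\right)L^2
\right.\nonumber\\
&\left.+\left(\frac{808}{27}-28\zeta_3\right)L
+\frac{2428}{81}+\frac{67\pi^2}{54}-\frac{\pi^4}{3}-\frac{22\zeta_3}{9}\right]\\
&-a^2C_RT_Rn_f\left[\frac89L^3+\frac{40}{9}L^2+\frac{224}{27}L
+\frac{656}{81}+\frac{10\pi^2}{27}-\frac{8\zeta_3}{9}\right].\nonumber
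\end{align}
Its non-cusp anomalous dimension is $-2\gamma_W$, with $\gamma_W^{(0)}=0$ and
\cite{Becher:2007ty}
\begin{align}
\gamma_W^{(1)}&=C_RC_A\left(-\frac{808}{27}+\frac{11\pi^2}{9}+28\zeta_3\right)
+C_RT_Rn_f\left(\frac{224}{27}-\frac{4\pi^2}{9}\right),\nonumber\\
\gamma_W^{(2)}&=C_R(T_Rn_f)^2\left(\frac{8320}{729}+\frac{80\pi^2}{81}
-\frac{448\zeta_3}{27}\right)+\text{lower powers of }n_f\,.
\end{align}
At one loop Eq.~\eqref{eq:W} gives the known $-2aC_RL^2$. The hard and jet
anomalous dimensions satisfy $\gamma_H+2\gamma_J=-2\gamma_W$
\cite{Becher:2007ty,Becher:2008cf}. If $\gamma_\Delta$ denotes the contribution of
$\Delta$, it follows that
\begin{equation}\label{eq:gammas}
\gamma_{S_c}=2\gamma_W+\gamma_\Delta\,,\qquad
\gamma_S=-2\gamma_W-2\gamma_\Delta\,.
\end{equation}

We turn to $\Delta$. The differences in Eq.~\eqref{eq:split} are
\begin{align}
M_\text{sep}-M_1M_2={}&\Theta(z_2<\zc<z_1)
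\left(e^{-\nu(\tau_1+\tau_2)}-e^{-\nu\tau_1}\right),\nonumber\\
M_\text{inc}-M_\text{sep}={}&\Theta(z_1<\zc<z_1+z_2)
\left(e^{-\nu(\tau_1+\tau_2)}-1\right)\\
&-\Theta(z_1<\zc<z_2)\left(e^{-\nu\tau_2}-1\right).\nonumber
\end{align}
Neither $w$ nor $\Tcl$ depends on $z_1$ or $\theta_1$. These two variables can be
integrated with
\begin{equation}\label{eq:master}
\int\frac{\rd z_1}{z_1}\frac{\rd\theta_1^2}{\theta_1^2}\,
\frac{\Theta(\lambda_1z_1>\zc)}{(z_1^2\theta_1^2)^{\eta}}
\left(e^{-\nu\lambda_2z_1\theta_1^2}-1\right)
=-\frac{\Gamma(1-\eta)}{\eta^2}
\left(\frac{\nu\lambda_1\lambda_2}{\zc}\right)^{\eta},
\end{equation}
valid for $0<\eta<1$. We need $\eta=2\ep$, $\lambda_1\in\{1,t,1+t\}$ and
$\lambda_2\in\{1,ty,1+ty\}$. The $\Gamma$ function cancels the one in
Eq.~\eqref{eq:prob}, which leaves
\begin{align}\label{eq:Delta}
\Delta=\frac{4a^2e^{2\ep L}}{\ep^2}\int\frac{\rd t}{t}\,\rd v\,
\frac{\rd\phi}{\pi}\,(2\sin\phi)^{-2\ep}
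\Big\{&\left[(1-\Tcl)\,C_Rw-\Tcl\,C_R^2\right]{\cal H}\nonumber\\
&-C_R^2\,\Theta(t<1)\,y^{-\ep}(t^{-2\ep}-1)\left[(1+ty)^{2\ep}-1\right]\Big\},
\end{align}
where
\begin{equation}
{\cal H}=y^\ep\left\{(1+x/t)^{2\ep}\left[(1+t)^{2\ep}-1\right]
-\Theta(t>1)\left(t^{2\ep}-1\right)\right\}.
\end{equation}

The integral converges absolutely for small $|\ep|$. Outside the clustering region
$D\ge\max[y,(1-\sqrt y)^2]\ge1/4$, so $w$ is bounded there, and it falls at least
like $\sqrt y$ at large $v$. The function ${\cal H}$ vanishes like a power at both
ends of the $t$ range, and its integral grows at most like a power of $v$ times
$e^{{\cal O}(\ep)v}$. The clustering region is bounded, and the last term is
suppressed by $ty$. We may therefore expand under the integral sign.

The last term of Eq.~\eqref{eq:Delta} is finite at $\ep=0$. It describes a gluon
below the threshold that survives inside a harder one, and it equals
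\begin{equation}\label{eq:inner}
16a^2C_R^2\int_0^1\frac{\rd t}{t}\int_0^1\frac{\rd y}{y}\,\ln t\,\ln(1+ty)
=16a^2C_R^2\sum_{n\ge1}\frac{(-1)^n}{n^4}=-\frac{7\pi^4}{45}\,a^2C_R^2\,.
\end{equation}
For the other terms let $\ell=\ln(1+t)$ and $\bar\ell=\ln(1+x/t)$. Then
${\cal H}=2\ep h+4\ep^2(g-vh/2)+{\cal O}(\ep^3)$, with
\begin{equation}
h=\ell-\Theta(t>1)\ln t\,,\qquad
g=\tfrac12\left[\ell^2-\Theta(t>1)\ln^2t\right]+\ell\bar\ell\,.
\end{equation}
At fixed $v$, each term is a product of an energy integral and an azimuthal
integral. Both can be done in closed form.

The energy integrals $P_k=\int_0^\infty u^kh\,\rd t/t$ and
$R_k=\int_0^\infty u^kg\,\rd t/t$ are
\begin{align}\label{eq:PR}
P_0&=\zeta_2\,,\qquad
P_1=\Li_2(-x)-\Li_2(1-x)+\frac{\zeta_2}{2}\,,\nonumber\\
P_2&=\kappa P_1-\frac{xv}{x-1}+\ln(2+2x)-1\,,\nonumber\\
R_0&=3\zeta_3+Y\,,\qquad
R_1=\Li_3(-x)-3\,\Li_3(1-x)+\frac{3\zeta_3}{4}-Y\,,\\
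R_2&=\kappa R_1-1+\frac{5\zeta_2}{2}-\Li_2(-x)
-\frac{2xv-(x+2)\,\Li_2(1-x)}{x-1}\,,\nonumber
\end{align}
where
\begin{equation}
Y=\int_0^v\rd v'\left[\zeta_2-\Li_2(1-e^{v'})\right]
=\frac{v^3}{6}+2\zeta_2v-2\zeta_3+2\,\Li_3(y)+v\,\Li_2(y)\,.
\end{equation}
To derive them, use
\begin{equation}
\frac{u^2}{t}=\kappa\,\frac ut-\frac{1}{(t+1)^2}-\frac{x}{(t+x)^2}\,,\qquad
\partial_v\frac ut=\frac{x}{(t+x)^2}\,.
\end{equation}
The terms without $\bar\ell$ give $\zeta_2$ and $\zeta_3$ for $k=0$. For $k=1,2$
they follow from $\int_1^\infty\rd t\,[1/t-1/(t+b)]\ln^nt=-n!\,\Li_{n+1}(-b)$ and
its derivative in $b$. The product $\ell\bar\ell$ requires
\begin{align}
\int_0^\infty\frac{\rd t}{t}\,\ell\bar\ell&=2\zeta_3+Y\,,\nonumber\\
\int_0^\infty\frac{\rd t}{t}\,u\,\ell\bar\ell
&=\int_0^\infty\frac{\rd t}{t}\left[\frac{x\,\ell^2}{t+x}-\ell\bar\ell\right]
=-2\,\Li_3(1-x)-Y\,,\\
\int_0^\infty\frac{\rd t\;x\,\ell\bar\ell}{(t+x)^2}
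&=\int_0^\infty\frac{\rd t\;\ell\bar\ell}{(t+1)^2}
=\frac{xv-\Li_2(1-x)}{x-1}-\zeta_2\,.\nonumber
\end{align}
The first line follows by differentiating in $v$ and using the value $2\zeta_3$ at
$v=0$. The second follows from integration by parts and the substitution
$t\to x/t$, which exchanges $\ell$ and $\bar\ell$. The third follows from the
$v$ derivative of the second and the same substitution.

We define the azimuthal integrals by
$\int_{\phi_0}^\pi(2\sin\phi)^{-2\ep}p^k\,\rd\phi/\pi=A_k+2\ep B_k+{\cal O}(\ep^2)$.
In terms of the Clausen function
$\Cl_2(\theta)=-\int_0^\theta\rd\theta'\,\ln|2\sin(\theta'/2)|$, they are
\begin{align}\label{eq:AB}
A_0&=1-\frac{\phi_0}{\pi}\,,\qquad A_1=1-\frac{3\phi_0}{\pi}\,,\qquad
A_2=\kappa A_1-\frac2\pi\sin2\phi_0\,,\qquad
B_0=-\frac{\Cl_2(2\phi_0)}{2\pi}\,,\nonumber\\
B_1&=-A_1\ln(1-y)+\frac1\pi\left[v\phi_0+\tfrac12\Cl_2(6\phi_0)
-3\,\Cl_2(2\phi_0)+2\,\Cl_2(\pi-2\phi_0)\right],\\
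B_2&=\kappa(A_1+B_1)-A_0+\frac2\pi\sin2\phi_0\,\ln(2\sin\phi_0)\,.\nonumber
\end{align}
The case $k=0$ is immediate. For $k=1$ introduce the angle $\psi$ by
\begin{equation}\label{eq:psi}
\tan\frac\psi2=\frac{1+\sqrt y}{1-\sqrt y}\tan\frac\phi2\,,\quad
\text{so that}\quad\rd\psi=p\,\rd\phi\,,\quad
p=\frac{\sin\psi}{\sin\phi}=\kappa+2\sqrt s\cos\psi\,.
\end{equation}
Because $2\sqrt y\cos\phi_0=1$, the clustering boundary maps to $\psi=3\phi_0$,
which gives $A_1$. At fixed $\psi$ one has $\partial_v\phi=\sqrt s\sin\phi$, and
therefore
\begin{equation}
\frac{\rd B_1}{\rd v}=\frac{A_0-\kappa A_1}{2}
+\frac3\pi\ln(2\sin\phi_0)\,\frac{\rd\phi_0}{\rd v}\,.
\end{equation}
Integrating from $B_1(\infty)=0$, with
$1-y=\sin3\phi_0/(4\sin\phi_0\cos^2\phi_0)$ for $x<4$, gives the stated $B_1$. It
vanishes at $v=0$, as it must. The case $k=2$ follows from
\begin{equation}
\frac{\rd}{\rd\phi}\frac{\sqrt y\,(2\sin\phi)^{1-2\ep}}{D}
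=(2\sin\phi)^{-2\ep}\left[p^2-(1+2\ep)\kappa p+2\ep\right].
\end{equation}

Only the integral over $v$ remains. With $T_{jk}^{(1)}=P_jA_k$ and
$T_{jk}^{(2)}=(R_j-vP_j/2)A_k+P_jB_k$, the three structures in $w$ give
\begin{align}\label{eq:I}
I_0^{(n)}&=\frac14\int_0^\infty\rd v\left[2\kappa T_{01}^{(n)}-2T_{00}^{(n)}
-\kappa^2T_{11}^{(n)}+\kappa T_{10}^{(n)}\right],\nonumber\\
I_1^{(n)}&=\int_0^\infty\rd v\,s\,T_{11}^{(n)}\,,\qquad
I_2^{(n)}=\int_0^\infty\rd v\,s\,T_{22}^{(n)}\,.
\end{align}
The $C_R^2$ term is integrated over the clustering region, $0<\phi<\pi/3$ and
$0<v<2\ln(2\cos\phi)$. Its integrand is $\zeta_2$ at order $2\ep$, and
$3\zeta_3+(Y-\zeta_2v)-\zeta_2\ln(2\sqrt y\sin\phi)$ at order $4\ep^2$. It
therefore involves three numbers,
\begin{align}
G&=\int\rd v\,\rd\phi\,\Tcl=\Cl_2(\pi/3)=1.01494\,,\nonumber\\
{\cal K}&=-\int\rd v\,\rd\phi\,\Tcl\ln(2\sqrt y\sin\phi)
=\frac34\int_0^{2\pi/3}\!\rd\theta\,\ln^2\!\left(2\sin\frac\theta2\right)
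-\frac{5\pi^3}{216}=0.89084\,,\\
\Omega&=\int_0^{\ln4}\rd v\,\phi_0\,(Y-\zeta_2v)=0.2686\,.\nonumber
\end{align}
For ${\cal K}$ we used $2\sin2\phi=(2\sin\phi)(2\cos\phi)$, together with the
values $7\pi^3/108$ and $\pi^3/12$ of the same log-sine integral taken up to
$\pi/3$ and $\pi$.

The pole of Eq.~\eqref{eq:Delta} is $a^2\gamma_\Delta^{(1)}/(4\ep)$, with
\begin{equation}\label{eq:gD}
\gamma_\Delta^{(1)}=-\frac{16\pi}{3}G\,C_R^2
+32\left(I_0^{(1)}-I_1^{(1)}+\tfrac12I_2^{(1)}\right)C_RC_A
+32\left(I_1^{(1)}-I_2^{(1)}\right)C_RT_Rn_f\,.
\end{equation}
Adding its finite part at $L=0$ to Eq.~\eqref{eq:W}, we obtain the exact constant:
\begin{align}\label{eq:exact}
c_{S_c}^{(2)}={}&-C_R^2\left[\frac{7\pi^4}{45}
+\frac{16}{\pi}\left(3\zeta_3G+\zeta_2{\cal K}+\Omega\right)\right]\nonumber\\
&+C_RC_A\left[-\frac{2428}{81}+\frac{67\pi^2}{54}+\frac{22\zeta_3}{3}
+\frac{2\pi^4}{9}+16I_0^{(2)}-16I_1^{(2)}+8I_2^{(2)}-4I_2^{(1)}\right]\nonumber\\
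&+C_RT_Rn_f\left[\frac{656}{81}-\frac{10\pi^2}{27}-\frac{8\zeta_3}{3}
+16I_1^{(2)}-16I_2^{(2)}\right].
\end{align}
The term $-4I_2^{(1)}$ comes from the explicit $\ep$ in $w$.

\begin{table}
\begin{center}
\begin{tabular}{c|ccc|ccc|c}
range & $I_0^{(1)}$ & $I_1^{(1)}$ & $I_2^{(1)}$ &
$I_0^{(2)}$ & $I_1^{(2)}$ & $I_2^{(2)}$ & $I_3$\\
\hline
$v<\ln4$\ &\ 0.046468\ &\ 0.148866\ &\ 0.018503\ &\ 0.09317\ &\ 0.30059\ &\ 0.04374\ &\ 0.07820\\
$v>\ln4$\ &\ 0.372698\ &\ 0.179129\ &\ 0.090043\ &\ 2.62071\ &\ 1.41287\ &\ 0.87106\ &\ 0.18409
\end{tabular}
\end{center}
\caption{\label{tab:I}Contributions of the two ranges of $v$ to the integrals in
Eqs.~\eqref{eq:I} and \eqref{eq:I3}. The last digit of each entry is uncertain.}
\end{table}

The integrals are simple enough to evaluate by hand, with the results in
Tab.~\ref{tab:I}. For $v>\ln4$ we have $\phi_0=0$, and the integrands are power
series in $y\le1/4$ with coefficients polynomial in $v$, which we integrated term
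by term. For $v<\ln4$ we used five-point Gauss-Legendre quadrature in
$\phi_0\in[0,\pi/3]$. The same rule reproduces the known integrals $\ln4$ and $G$
to about $10^{-5}$, and we estimate an error of order $10^{-3}$ in each color
coefficient. The three brackets in Eq.~\eqref{eq:exact} are $15.153+27.472$,
$12.732+22.891$ and $1.238+12.779$, where the second number in each sum comes from
the integrals. This gives Eq.~\eqref{eq:main}.

The pole provides a check in every color channel. Equations~\eqref{eq:gammas} and
\eqref{eq:gD} with Tab.~\ref{tab:I} give
\begin{equation}
\gamma_S^{(1)}=2C_F\left(17.0055\,C_F-20.4487\,C_A-10.9322\,T_Rn_f\right).
\end{equation}
This agrees in all six figures with the value quoted in
Ref.~\cite{Kardos:2020ppl}, which was obtained from the global soft function. It
tests the matrix elements, the clustering region, the functions $P_k$ and $A_k$,
and the quadrature.

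The expansion to the next order in $\ep$ can be tested on the $C_F^2$ constant of
the global soft function, defined at $\mu=\zc Q$. There $\theta^2$ is replaced by
$\xi=\tan^2(\theta/2)<1$, and $k_T^2=z^2Q^2\xi/(1+\xi)^2$. The only departure from
exponentiation is the veto on a merged pair with $\max(z_1,z_2)<\zc<z_1+z_2$, whose
energy integrals give $\zeta_2+4\ep\zeta_3$. On the sphere the clustering
condition is $\tan\theta_2\cos\phi>\sqrt{\xi_1}$, and its area in $(v,\phi)$ is
\begin{equation}
{\cal A}(\xi_1)=\int_0^{\phi_m}\rd\phi
\left[2\,\text{arsinh}\frac{\cos\phi}{\sqrt{\xi_1}}+\ln\xi_1\right],
\qquad 2\cos\phi_m=1-\xi_1\,.
\end{equation}
One finds ${\cal A}(0)=G$ and $\xi_1{\cal A}'=(3\phi_m-\pi)/2$, so two
integrations by parts give
\begin{equation}
\Xi=\int_0^1\frac{\rd\xi_1}{\xi_1}\,({\cal A}-G)
=\frac34\int_{\pi/3}^{\pi/2}\rd\phi\,\ln^2(1-2\cos\phi)=0.83821\,.
\end{equation}
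Each hemisphere contributes
$(16/\pi)\,a^2C_F^2\,(\zeta_2+4\ep\zeta_3)\,[G/(2\ep)+{\cal K}-\Xi]$. Including
half the square of the one-loop constant $-\pi^2C_F$, the $C_F^2$ constant is
\begin{equation}
\frac{\pi^4}{2}+\frac{32}{\pi}\left[2\zeta_3G+\zeta_2({\cal K}-\Xi)\right]=74.44\,.
\end{equation}
This is within about one per mille of the \textsc{SoftServe} value $74.523$, which
Ref.~\cite{Kardos:2020ppl} quotes without an integration error.

The same integrals determine the leading-$n_f$ anomalous dimension to all orders,
by the summation method of Ref.~\cite{PalanquesMestre:1983zy}. In this paragraph
and the next, $\beta_0=-4T_Rn_f/3$ and $b=\beta_0a$. At leading $n_f$, $\Delta$
comes from one real quark pair of mass $k^2=E^2z_1^2\theta_1^2\,tD$, with quark
loops inserted in the parent gluon line. The bare coupling is $a_0=a/(1+b/\ep)$,
and each loop gives a factor
\begin{equation}
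\frac{a_0\beta_0}{\ep}\,\Pi(\ep)\left(\frac{\mu^2}{-k^2-i0}\right)^{\ep},\qquad
\Pi(\ep)=\frac{6e^{\ep\gamma_E}\Gamma(1+\ep)\Gamma(2-\ep)^2}{\Gamma(4-2\ep)}
=1+\frac53\ep+\dots
\end{equation}
Distributing $n-2$ loops between the amplitude and its conjugate turns the phases
into $\sin[(n-1)\pi\ep]/\sin\pi\ep$. Let $a^2\Delta_f(\eta)$ be the $n_f$ part of
the two-loop $\Delta$ with an extra factor $(\mu^2/k^2)^{\eta-2\ep}$ in the
integrand. By Eq.~\eqref{eq:master}, $\eta\Delta_f$ is analytic near $\eta=\ep=0$,
and
\begin{align}
\lim_{\eta\to0}\eta\Delta_f&=\frac{16\,C_RT_Rn_f\,e^{2\ep\gamma_E}}{\Gamma(1-2\ep)}
\,{\cal J}(\ep)\,,\nonumber\\
{\cal J}(\ep)&=\int_0^\infty\rd v\int_{\phi_0}^\pi\frac{\rd\phi}{\pi}\,
s\left(P_1p-P_2p^2\right)\left(\frac{D^2}{4y\sin^2\phi}\right)^{\ep}.
\end{align}
The sum of all insertions is
\begin{equation}
\sum_{n\ge1}\frac{{\cal F}(\ep,n\ep)}{n}\left(\frac{b}{\ep+b}\right)^n,\qquad
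{\cal F}(\ep,\eta)=\frac{\ep\,\Pi^{\eta/\ep-2}}{\beta_0^2}\,
\frac{\sin\pi(\eta-\ep)}{\sin\pi\ep}\,\eta\Delta_f(\eta)\,,
\end{equation}
where the $n=1$ term vanishes and ${\cal F}$ is analytic at the origin.

A term $\eta^j$ of ${\cal F}$ with $j\ge1$ sums to $\ep^j$ times a polynomial of
degree $j$ in $b/\ep$, which is finite. All poles therefore come from
${\cal F}(\ep,0)\ln(1+b/\ep)$. The anomalous dimension is $2b\,\partial_b$ of the
coefficient of $1/\ep$, which is $2b\,{\cal F}(-b,0)$. Explicitly,
\begin{equation}\label{eq:allorders}
\gamma_\Delta\big|_{\text{leading }n_f}=32a^2C_RT_Rn_f
\left.\frac{e^{2\ep\gamma_E}\,{\cal J}(\ep)}{\Gamma(1-2\ep)\,\Pi(\ep)^2}
\right|_{\ep=4T_Rn_fa/3}.
\end{equation}
Equation~\eqref{eq:psi} gives $D^2/(4y\sin^2\phi)=1/(4s\sin^2\psi)$. Integrating
over $\psi$, we find ${\cal J}=I_1^{(1)}-I_2^{(1)}+\ep I_3+{\cal O}(\ep^2)$ with
\begin{equation}\label{eq:I3}
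I_3=\int_0^\infty\!\rd v\,s\left\{(\kappa P_2-P_1)
\left[A_1\ln s+\frac{\Cl_2(6\phi_0)}{\pi}\right]
+\frac4\pi P_2\sin2\phi_0\left[1-\ln(2\sin2\phi_0)\right]\right\}.
\end{equation}
By Eq.~\eqref{eq:gammas}, the coefficient of $C_F(T_Rn_f)^2$ in $\gamma_S^{(2)}$
is then
\begin{equation}\label{eq:threeloop}
-\frac{16640}{729}-\frac{160\pi^2}{81}+\frac{896\zeta_3}{27}
+\frac{2560}{9}\left(I_1^{(1)}-I_2^{(1)}\right)-\frac{256}{3}I_3\,,
\end{equation}
which gives Eq.~\eqref{eq:main3}.

\begin{table}
\begin{center}
\begin{tabular}{c|ccc|cc}
 & $C_R^2$ & $C_RC_A$ & $C_RT_Rn_f$ &\ quark jet\ &\ gluon jet\\
\hline
fit \cite{Kardos:2020gty,Kardos:2020ppl}\ &\ $22\pm4$\ &\ $41\pm1$\ &\ $14.4\pm0.1$\ & $251\pm8$ & --\\
Eq.~\eqref{eq:exact} & $-42.62$ & $35.62$ & $14.02$ & $113.4$ & $42.1$
\end{tabular}
\end{center}
\caption{\label{tab:c}Color coefficients of $c_{S_c}^{(2)}$, and their sum in QCD
with $n_f=5$. The fit uncertainties are added in quadrature.}
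\end{table}

Table~\ref{tab:c} compares our constants with the fit. The $C_A$ and $n_f$
coefficients are 13\% and 3\% below the fitted values, both outside the quoted
uncertainties. The $C_F^2$ coefficient differs by about 65.

We can identify a possible source for part of the last difference. Let
$\rho=\max(\tau_\text{L},\tau_\text{R})$. The fit uses a sum rule whose analytic
side is the ungroomed minus the groomed singular cumulative cross section at
$\rho=2\zc$. With $X=\ln(4\zc\nu e^{\gamma_E})$, each groomed hemisphere
contributes the one-loop factor
\begin{equation}
1+aC_F\left[(3+4\ln\zc)X-2\ln^2\zc-3\ln\zc-1\right].
\end{equation}
In the abelian channel, removing the groomer multiplies this by
$\exp(-2aC_FX^2)$ and by a two-loop factor that depends on $\zc$ only through $X$.
The inverse Laplace transform at $\rho=2\zc$ maps $X$, $X^2$ and $X^3$ to $l$,
$l^2-\zeta_2$ and $l^3-3\zeta_2l-2\zeta_3$, where $l=\ln2$. The $\zc$-dependent
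terms of the sum rule at order $(\as C_F/2\pi)^2$ are therefore
\begin{equation}
4(l^2-\zeta_2)\ln^2\zc
+\left(6l^2-\pi^2-8l^3+\tfrac83\pi^2l+8\zeta_3\right)\ln\zc\,.
\end{equation}
Equation~(30) in the arXiv version of Ref.~\cite{Kardos:2020ppl} contains these
terms and an additional $-\frac94\ln\zc$. If that term entered the fit, it added
$-\frac92\ln\zc$ to the extracted constant, or 31 at $\zc=10^{-3}$. It would also
make the extracted value diverge as $\zc\to0$, which is the behavior reported
there.

We have not established the origin of the remaining differences. One candidate is
the lower cut on $\rho$ in the fit. Another is the definition of the hemispheres.
The sum rule uses two-loop constants for which each soft particle is assigned to
the nearer jet, and an algorithm that merges soft particles across the boundary
would add a $\zc$-independent term in every channel. Equation~\eqref{eq:exact} is
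affected by neither.

The new constant changes the N$^3$LL prediction appreciably. A shift $\delta c$ in
$c_{S_c}^{(2)}$ multiplies the cumulative distribution of $\rho$ by
$1+2\,\delta c\,a^2(\mu_{S_c})$ to leading order, where
$\mu_{S_c}^2\propto\zc\rho\,Q^2$. From Tab.~\ref{tab:c}, $\delta c\simeq-138$. With
all other inputs fixed, this is a reduction of 7\% at $\as(\mu_{S_c})=0.2$.

The constant was also an input to the fit $\gamma_S^{(2)}=-11600\pm2000$. At third
order, shifts of the two quantities change the spectrum by
\begin{equation}
\delta\left(\frac{\rho}{\sigma_0}\frac{\rd\sigma}{\rd\rho}\right)
=a^3\left\{\tfrac12\,\delta\gamma_S^{(2)}
-4\,\delta c\left[\beta_0+C_F(3+4\ln\zc)\right]\right\},
\end{equation}
now with the full $\beta_0=23/3$. Describing the same fixed-order data requires
the braces to vanish. The extracted $\gamma_S^{(2)}$ then rises by about $700$ at
$\zc=0.1$ and by about $6000$ at $\zc=0.04$, the ends of the range covered by the
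data \cite{Kardos:2020ppl,Larkoski:2020wgx}. The second shift is three times the
quoted uncertainty, so the extrapolation to $\zc\to0$ has to be repeated before
$\gamma_S^{(2)}$ is combined with Eq.~\eqref{eq:main}.

We have calculated the last two-loop ingredient of the mMDT factorization theorem
that was known only from a fit. Predictions at N$^2$LL$'$ accuracy, which include
all two-loop constants, now need no fitted input. At N$^3$LL only the terms of
$\gamma_S^{(2)}$ with fewer than two powers of $n_f$ still do. They might be
reached by combining the subtraction used here with the methods recently applied
to the three-loop jet-veto anomalous dimension \cite{Abreu:2026}, and
Eq.~\eqref{eq:threeloop} would be a check on such a calculation. Since the
collinear-soft function does not depend on the hard process, Eq.~\eqref{eq:exact}
also applies to groomed quark and gluon jets at the LHC.

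\end{document}
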